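\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{Common neighbours in the Saxl graph\\ of a primitive diagonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two points are adjacent in the Saxl graph of a finite permutation group if they lie in a common base of minimal size. We prove that, for all but finitely many primitive groups of diagonal type, any two vertices of this graph have a common neighbour. There is no restriction on the top group or on the base size. The main step is an analogue of a theorem of M.~Hall on abelian groups: if $T$ is a sufficiently large non-abelian simple group and $a_1,\ldots,a_k\in T$ with $k\leq |T|-2$, then there are distinct $s_1,\ldots,s_k\in T$ such that $s_1a_1,\ldots,s_ka_k$ are distinct.
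\end{abstract}

\section{Introduction}

A \textit{base} for a finite permutation group $G$ on a set $\Omega$ is a set of points whose pointwise stabiliser is trivial, and $b(G)$ denotes the least size of a base. When $b(G)\geq 2$, the \textit{Saxl graph} $\Sigma(G)$ has vertex set $\Omega$, and two distinct points are adjacent if some base of size $b(G)$ contains both. This graph was introduced by Burness and Giudici \cite{bg} for $b(G)=2$, and by Freedman, Huang, Lee and Rekv\'enyi \cite{fhlr} in general. Both papers conjecture that if $G$ is primitive, then any two vertices have a common neighbour. For $b(G)=2$, this asks for a single point that completes each of two given points to a base.

We are concerned with groups of diagonal type. Such a group $G$ has socle $T^k$, where $T$ is a non-abelian simple group, and it induces a top group $P_G\leq S_k$ on the $k$ factors. Fawcett \cite{faw} proved that $b(G)=2$ if $A_k\nleq P_G$, and determined $b(G)$ to within one otherwise. Huang \cite{hu} then found $b(G)$ exactly in all cases. When $A_k\nleq P_G$, common neighbours exist for large $G$ by Fawcett's probabilistic theorem (see \cite[Proposition 4.6]{bg}), and for every $G$ by Huang \cite[Theorem 5.6]{hut}. Recently, Rizzoli and Thomas \cite{rt} disproved both conjectures, with infinite families of counterexamples of affine, product and twisted wreath type. They conjecture that there is no counterexample of almost simple or diagonal type with $b(G)=2$. For diagonal type, the open case is $A_k\leq P_G$, where the proportion of pairs that are bases can be exponentially small in $k$. Our main result includes this case, at every base size.

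\begin{thm}\label{main}
For all but finitely many primitive groups $G$ of diagonal type, any two vertices of $\Sigma(G)$ have a common neighbour.
\end{thm}

We have not been able to remove the finitely many possible exceptions, and the proof gives no explicit bound on their orders. The diagonal case of the conjecture in \cite{rt} therefore remains open for a finite set of groups.

Theorem \ref{main} rests on two combinatorial results. In the first, $\Hol(T)=T\rtimes\Aut(T)$ acts naturally on $T$.

\begin{thm}\label{hall}
Let $T$ be a non-abelian finite simple group of sufficiently large order, and let $a_1,\ldots,a_k\in T$, with repetitions allowed, where $k\leq |T|-2$. Then there are distinct $s_1,\ldots,s_k\in T$ such that $s_1a_1,\ldots,s_ka_k$ are distinct. If $3\leq k\leq |T|-3$, then they can be chosen so that both $\{s_1,\ldots,s_k\}$ and $\{s_1a_1,\ldots,s_ka_k\}$ have trivial setwise stabiliser in $\Hol(T)$.
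\end{thm}

The range in the second assertion is best possible. When all $a_j=1$, that assertion is \cite[Theorem 4]{hu}, which holds for every $T$. For abelian groups, the first assertion holds for $k\leq |T|-1$ by M.~Hall \cite{hall}. The Aharoni--Berger conjecture on rainbow matchings \cite{ab} would extend this to all groups, and the approximate versions of that conjecture (see \cite{mps}) give $k\leq |T|-o(|T|)$. M\"uyesser and Pokrovskiy \cite{mp} obtain exact results for large groups when the $a_j$ are distinct. The case $k=|T|$ is discussed for non-abelian groups in \cite{ali}.

\begin{thm}\label{multi}
There is a constant $N_0$ with the following property. Let $K$ be any finite group, let $N\geq\max\{N_0,(\log_2|K|)^{10}\}$ be an integer, and let $a_1,\ldots,a_k\in K$ with $k<N|K|$. Then there are $s_1,\ldots,s_k\in K$ such that no element occurs more than $N$ times among the $s_j$, or more than $N$ times among the $s_ja_j$.
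\end{thm}

The translation of the base problem into one about the holomorph is due to Huang \cite{hu}. Our proofs use the absorption method; the use of commutators to build absorbers is inspired by \cite{mp}, and the use of switchers by \cite{mon}. In Section \ref{s:multi}, the idea of simulating one element by many words with a popular product comes from \cite{bbkmm}, and the accompanying estimate is in the spirit of \cite{jan}.

Section \ref{s:pre} collects notation and known results. In Section \ref{s:cn} we deduce Theorems \ref{main}--\ref{multi} from two propositions about matchings. The first is proved in Section \ref{s:multi}, and the second in Sections \ref{s:simple} and \ref{s:abs}. Theorems \ref{main} and \ref{hall} depend on the classification of the finite simple groups.

\section{Preliminaries}\label{s:pre}

Throughout, $T$ is a non-abelian finite simple group, $n:=|T|$ and $\lambda:=\lceil\log_2n\rceil+1$. Asymptotic notation refers to $n\to\infty$, and ``with high probability'' means with probability $1-o(1)$.

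Let $\Omega$ be the set of classes $[t_1,\ldots,t_k]$ of $T^k$ under left multiplication by the diagonal subgroup. Let $W=W(k,T)$ be generated by $T^k$ acting by right multiplication, $\Aut(T)$ acting on all coordinates simultaneously, and $S_k$ permuting the coordinates. The groups of diagonal type are the primitive groups $G$ with $T^k\leq G\leq W$. The stabiliser of $[1,\ldots,1]$ in $W$ is $\Aut(T)\times S_k$.

Let $H_l$ be the group of maps $z\mapsto gz^\alpha$ on $T^l$, where $g\in T^l$ and $\alpha\in\Aut(T)$. Thus $H_1=\Hol(T)$. A subset or multiset of $T^l$ is \textit{rigid} if its stabiliser in $H_l$ is trivial.

\begin{lemma}\label{dict}
Let $z_1,\ldots,z_k\in T^l$ be the columns of a matrix, and let $\mathcal B\subseteq\Omega$ consist of $[1,\ldots,1]$ and the classes of the rows. Then $\mathcal B$ is a base for $W$ if and only if the columns are distinct and form a rigid set. If exactly one pair of columns is equal and the multiset of columns is rigid, then the pointwise stabiliser of $\mathcal B$ in $W$ is generated by a transposition of $S_k$.
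\end{lemma}

\begin{proof}
An element $(\alpha,\pi)$ fixes $\mathcal B$ pointwise if and only if there is $g\in T^l$, necessarily unique, with $gz_j^\alpha=z_{j\pi}$ for all $j$.
\end{proof}

We need the following consequences of \cite[Theorem 3 and Corollary 2.6]{hu}. The completeness statement in (ii) is from \cite[Theorem 1.5]{fhlr}, and (iii) is the value of $b(W(m,T))$ read through Lemma \ref{dict}.

\begin{thm}\label{known}
Let $G$ have diagonal type, with $A_k\leq P_G$.
\begin{enumerate}
\item[(i)] If $k=2$ and $T\neq A_5,A_6$, then $b(G)=3$.
\item[(ii)] Let $k\geq3$, $n^{l-1}<k\leq n^l$ and $h:=n^l-k$. Then $b(G)\in\{l+1,l+2\}$. If $b(G)=l+2$, then $\Sigma(G)$ is complete. If $b(G)=l+1$ and $h\leq2$, then $(l,h)\neq(1,0)$, and either $G$ contains no transposition of $S_k$, or $h=2$ and $l\geq2$.
\item[(iii)] The group $T^j$ has a rigid $m$-subset whenever $3\leq m\leq n^j-3$. It has a rigid $2$-subset if $j\geq3$, or if $j=2$ and $T\neq A_5,A_6$.
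\end{enumerate}
\end{thm}

Two random elements generate $T$ with high probability \cite{ls}, and every non-trivial element lies in a generating pair \cite{gk}. In particular, $|\Hol(T)|\leq n^3$. Every orbit of $\Aut(T)$ on $T$ has size $o(n)$ by \cite{bors}. The fixed points of a non-trivial element of $\Hol(T)$, if there are any, form a coset of a proper subgroup, so they number $o(n)$.

Write $f(X)$ for the number of conjugacy classes of a group $X$. If $Y\leq X$, then $f(X)$ and $f(Y)$ differ by a factor of at most $|X:Y|$ \cite{gal}. We have $f(A_m)\leq 2^m$ and $f({}^2B_2(q))=q+3$, and $f(T)\leq(6q)^l$ if $T$ is of Lie type over $\mathbb F_q$ with untwisted rank $l$ \cite{lp}. Comparison with the order formulae gives
\begin{equation}\label{classes}
f(T)^3|\Out(T)|^2=o(n)\quad\text{if $T$ is not of the form $L_2(q)$.}
\end{equation}

Next we fix our language for matchings. For a finite group $K$, consider the complete bipartite graph between a left and a right copy of $K$. The \textit{value} of an edge $(x,y)$ is $x^{-1}y$. A set of \textit{colours} in $K$ is a finite set whose members $c$ have values $a_c\in K$, not necessarily distinct. A \textit{placement} assigns to each colour one edge of that value, and the \textit{load} of a vertex is the number of assigned edges containing it. In a matching, each colour is used at most once, on an edge of its own value.

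Left translation of both sides preserves values. Translating the right side alone allows us to \textit{normalise}, that is, to multiply all values on the right by a fixed element.

In a \textit{directed walk} in $K$, each step $x\to xa_c$ represents the edge $(x,xa_c)$. In an \textit{alternating walk}, forward steps from a left vertex $x$ to the right vertex $xa_c$ alternate with backward steps from a right vertex $y$ to the left vertex $ya_c^{-1}$. By erasing loops, the steps of any walk can be partitioned into cycles and a path with the same ends as the walk.

We use the following results. For (T3) and (T4), see \cite{sch}.
\begin{enumerate}
\item[(T1)] (Hall \cite{hall}.) If $K$ is abelian, then any $|K|-1$ colours can be placed as a matching.
\item[(T2)] (Drisko \cite{dri}.) For any $K$, among any $2|K|-1$ colours there are $|K|$ that can be placed as a perfect matching.
\item[(T3)] A bipartite multigraph of maximum degree at most $N$ splits into $N$ matchings whose sizes differ by at most one.
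\item[(T4)] A bipartite multigraph with sides $X,Y$ has a subgraph with integer degree function $\phi$ if $\phi(X)=\phi(Y)$ and, for all $U\subseteq X$ and $V\subseteq Y$, at least $\phi(U)-\phi(V)$ edges join $U$ to $Y\setminus V$. A multigraph has an orientation with integer in-degree function $\phi$ if each vertex set $S$ spans at most $\phi(S)$ edges, with equality for the whole vertex set.
\item[(T5)] (Karger and Stein \cite{ks}.) In a connected weighted graph on $v$ vertices, at most $v^{2j}$ cuts have weight at most $j$ times the minimum, for each positive integer $j$.
\end{enumerate}
Besides the usual Chernoff bounds, we use the following form of the exponential moment bound. If $0\leq X_i\leq b$, and the conditional expectation of $X_i$ given the earlier choices is at most a constant $x_i$, then
\begin{equation}\label{tail}
\Pr\Bigl(\sum X_i\geq x\Bigr)\leq\exp\Bigl(\bigl(2\textstyle\sum x_i-x\bigr)/b\Bigr).
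\end{equation}

\section{Common neighbours for diagonal type groups}\label{s:cn}

In this section we assume the following two propositions. The first implies Theorem \ref{multi}, by adding arbitrary colours.

\begin{prop}\label{P1}
Let $K$ and $N$ be as in Theorem \ref{multi}. Any $N|K|-1$ colours in $K$ have a placement with all loads at most $N$. For any $N|K|-2$ colours, there are $p,p',g\in K$ such that, for every $x\in K$, some placement has left load function $N-1_p-1_x$ and right load function $N-1_{p'g}-1_{xg}$.
\end{prop}

\begin{prop}\label{P2}
Let $n$ be large, let $2\leq h\leq\lambda^2$, and let $C$ be a set of $n-h$ colours in $T$. There is a random matching $M^*$ using all of $C$ such that the following hold, uniformly in $h$ and $C$.
\begin{enumerate}
\item[(i)] On each side, the uncovered vertices can be listed as $x_1,\ldots,x_{h-1},z$, where $(x_1,\ldots,x_{h-1})$ is independent of $z$ and has total variation distance $o(1)$ from uniform on $T^{h-1}$.
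\item[(ii)] There are a random coloured matching $M_1$ with $n-o(n)$ edges and, given $M_1$, a uniformly random $(h-2)$-subset $X\subseteq M_1$, such that $M^*$ contains $M_1\setminus X$ and covers no end of an edge of $X$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{rigid}
If $3\leq h\leq\lambda^2$, then with high probability $h$ independent uniform elements $x_1,\ldots,x_h$ of $T$ are distinct and form a rigid set. This remains true if $x_h$ has an arbitrary distribution.
\end{lemma}

\begin{proof}
The last sentence follows by translating by $x_h^{-1}$. With high probability the $x_i$ are distinct and $T=\langle x_1^{-1}x_2,x_1^{-1}x_3\rangle$, so that an element of $\Hol(T)$ is determined by the images of $x_1,x_2,x_3$. We bound in two ways the probability that, in addition, some $\sigma\neq1$ preserves the set.

First, $\sigma$ moves some $2$-subset $\{x_i,x_j\}$ to another, $\{x_{i'},x_{j'}\}$. The independent uniform elements $x_i^{-1}x_j$ and $x_{i'}^{-1}x_{j'}$ then lie in one $\Aut(T)$-orbit. This gives the bound $h^4\cdot o(1)$.

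Second, fix the indices of the images of $x_1,x_2,x_3$. Then at most six of the $x_i$ determine $\sigma$. Either $\sigma$ fixes all the others, or it maps one of them to a different $x_j$. This gives the bound $h^3(2^{6-h}+h^2/n)$. The smaller of the two bounds is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hall}]
The first assertion follows from Proposition \ref{P2} with $h=2$, after adding colours. For the second, we choose a matching at random so that $S:=\{s_1,\ldots,s_k\}$ is rigid with high probability. In each case the same argument applies to the right side.

If $k\leq\lambda^2$, choose the $s_j$ independently and apply Lemma \ref{rigid}. If $k\geq n-\lambda^2$, combine that lemma with Proposition \ref{P2}(i).

If $\lambda^2<k\leq n/5$, choose each $s_j$ in turn uniformly among the at least $3n/5$ permitted elements. A given set occurs with probability at most $k!(5/3n)^k$. For $\sigma\neq1$ and $0<y\leq 1$, the number of $\sigma$-invariant $k$-sets is at most
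$$y^{-k}\prod_O(1+y^{|O|})\leq y^{-k}\exp(o(n)y+ny^2/2),$$
where $O$ runs over the cycles of $\sigma$. Taking $y=2k/n$, we see that $\sigma$ preserves $S$ with probability at most $(\frac56e^{-0.6+o(1)})^k\leq2^{-k}=o(n^{-3})$.

Finally, if $n/5<k<n-\lambda^2$, add colours and apply Proposition \ref{P2}(ii) with $h=\lambda^2$. Condition on $M_1$, and identify its edges with their left ends. Those with one of the original colours form a set $S_0$ of size at least $n/6$, and we have $S_0\setminus X\subseteq S\subseteq T\setminus X$. For $\sigma\neq1$, there are at least $n/21$ disjoint pairs $(x,x^\sigma)$ with $x\in M_1$ and $x\neq x^\sigma\in S_0$. If $\sigma$ preserves $S$, then $x\in X$ implies $x^\sigma\in X$ for each such pair. So $X$ contains either fewer than four of the first entries, or four complete pairs. These events have probability at most $\exp(-c\lambda^2)$ and $n^4(2\lambda^2/n)^8$ respectively, for a constant $c>0$. Both bounds are $o(n^{-3})$.
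\end{proof}

Two more lemmas are needed for larger base sizes. Call $x\in T$ \textit{good} if $\{(1,1),(x,y)\}$ is rigid in $T^2$ for some $y$. This says that no automorphism inverts both $x$ and $y$, and only the identity fixes both. Goodness is invariant under $\Aut(T)$.

\begin{lemma}\label{two}
If $n$ is large and $p,p'\in T$, then there is $x\in T$ such that $p^{-1}x$ and $p'^{-1}x$ are both good.
\end{lemma}

\begin{proof}
Suppose that $T$ is not of the form $L_2(q)$, and let $x,y$ be random. If they generate $T$, then only the identity fixes both, and any automorphism inverting both is an involution. An involution $\alpha$ inverts $y$ if and only if $(\alpha y)^2=1$ in $X:=\langle\Inn(T),\alpha\rangle$. By the Frobenius--Schur formula, this holds for at most $\sqrt{f(X)|X|}\leq2\sqrt{f(T)n}$ elements $y$. At most $|C_T(x)||\Out(T)|$ automorphisms invert $x$, and the mean of $|C_T(x)|$ is $f(T)$. By (\ref{classes}), all but $o(n)$ elements are good, which suffices.

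Now let $T=L_2(q)$. Let $\mathcal T$ be the set of elements $t=\xi+\xi^{-1}$ with $\xi\in\mathbb F_q^*$ and $\xi^4\neq1$ such that $t^2$ lies in no proper subfield. Then $|\mathcal T|\to\infty$. An element with such a trace is conjugate under $\Aut(T)$ to $x:z\mapsto\xi^2z$. Take $y:z\mapsto z+1$. An element of $P\Gamma L_2(q)$ that fixes both or inverts both has the form $z\mapsto cz^\phi$, with $(\xi^2)^\phi=\xi^{\pm2}$. Then $\phi$ fixes $t^2$, so $\phi=1$. Inversion is therefore impossible, and fixing $y$ forces $c=1$. So $x$ is good.

It remains to find, for non-scalar $a\in SL_2(q)$, a matrix $b\in SL_2(q)$ such that $b$ and $ab$ have traces in $\mathcal T$. Choose $t_1\neq\pm t_2$ in $\mathcal T$. By Macbeath \cite[Theorem 1]{mac}, every triple in $\mathbb F_q^3$ is the triple of traces of $A,B,AB$ for some $A,B\in SL_2(q)$. Apply this to $(\mathrm{tr}\,a,t_1,t_2)$. Then $A$ is non-scalar, so it is $GL_2(q)$-conjugate to $a$, and the corresponding conjugate of $B$ is as required.
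\end{proof}

For $l\geq2$, write $T^l=T\times T^{l-1}$. We call the sets $\{x\}\times T^{l-1}$ \textit{fibres}, and the second component of a point its \textit{tail}.

\begin{lemma}\label{extend}
Let $l\geq2$ and $N:=n^{l-1}$. Let $0\leq m_x\leq N$ be integers, for $x\in T$, such that $\sum_x\min(m_x,N-m_x)\geq3$. Then some rigid subset of $T^l$ has $m_x$ points in the fibre over $x$, for every $x$.
\end{lemma}

\begin{proof}
Suppose that $3\leq m_x\leq N-3$ for some $x$. In this fibre use a rigid set of tails, by Theorem \ref{known}(iii). In every other fibre use a set of tails that is invariant under conjugation by a fixed involution of $T$; such sets exist in all sizes and are not rigid. An element of $H_l$ preserving the resulting set fixes the unique rigid fibre, and so is trivial.

Otherwise, it suffices to choose the points present in the fibres with $m_x\leq2$ and the points absent from the other fibres. These points form a set that is invariant under the stabiliser. There are at least three of them, and at most two in each fibre. Take a rigid set $\{u,v,w\}\subseteq T^{l-1}$. Give one point the tail $w$, and give the others, listed fibre by fibre, the tails $u$ and $v$ alternately. An element of the stabiliser acts trivially on tails and fixes the point with tail $w$, so it is trivial.
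\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite[Proposition 4.6]{bg}, we may assume that $A_k\leq P_G$. We may discard finitely many pairs $(T,k)$. If $k=2$, then Theorem \ref{known}(i) and Lemma \ref{dict} show that $[1,p]$ and $[1,x]$ are adjacent whenever $p^{-1}x$ is good, so Lemma \ref{two} applies.

Let $k\geq3$, and define $l$ and $h$ as in Theorem \ref{known}(ii). We may assume that $b(G)=l+1$, and that the two vertices are $[1,\ldots,1]$ and $[a_1^{-1},\ldots,a_k^{-1}]$. Then $[s_1,\ldots,s_k]$ is a common neighbour if each of $(s_j)$ and $(s_ja_j)$ is the first row of an $l\times k$ matrix that gives a base for $G$ as in Lemma \ref{dict}. Regard the $a_j$ as colours.

\underline{Case 1}: $l=1$. If $h\geq3$, apply Theorem \ref{hall}. Otherwise $h\in\{1,2\}$ and $G$ contains no transposition of $S_k$, so we may use a rigid multiset with one repeated element. If $h=2$, apply Theorem \ref{hall} to the first $n-3$ colours, and place the last on an edge whose ends are both covered already. If $h=1$, apply Proposition \ref{P2} to the first $n-2$ colours, and place the last independently at random. By Lemma \ref{rigid}, with high probability its end on each side forms a rigid triple with the two uncovered vertices. Both multisets are then rigid.

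In the remaining cases, Proposition \ref{P1} applies with $K=T$ and $N=n^{l-1}$, apart from finitely many pairs $(T,l)$.

\underline{Case 2}: $l\geq2$ and $h\geq3$. Take a placement with loads at most $N$. If $h\leq N/2$, then Lemma \ref{extend} applies to the loads on each side. Otherwise, split the placement into $N$ matchings by (T3). All are non-empty, as $k>N$, and at least $\min(h,N)\geq12$ are not perfect. Translate three of the latter to cover the left vertex $1$ and three to miss it, and treat the right vertex $1$ in the same way using six more. Now Lemma \ref{extend} applies on each side.

\underline{Case 3}: $l\geq2$, $h\leq2$ and $G$ contains no transposition of $S_k$. Place $k-1$ colours with loads at most $N$. On each side, list the vertices of load less than $N$, with multiplicity equal to the deficit, as $x_1,\ldots,x_{h+1}$. Place the last colour so as to avoid $x_1$ on both sides.

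Fix a side, and translate so that the last edge has end $1$. Choose distinct non-identity points $z_i\in T^l$ over the $x_i$, such that the coordinates of $z_1$ generate $T$ and those of each other $z_i$ generate a cyclic group. Take as columns all the remaining points, with the identity repeated. An element of $H_l$ preserving this multiset fixes the identity and $z_1$, so it is trivial.

\underline{Case 4}: $l\geq2$ and $h=2$. On each side we need a rigid pair of points lying over the two deficient vertices, and its complement will be the set of columns. If $l\geq3$, give the two points a rigid pair of tails, by Theorem \ref{known}(iii). If $l=2$, use the second part of Proposition \ref{P1}, with $x$ given by Lemma \ref{two}.
\end{proof}

\section{Placements with bounded load}\label{s:multi}

We first build a structure whose loads can be adjusted without changing its colours. The adjustments will correct the errors made in placing the last colours at random.

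\begin{proof}[Proof of Proposition \ref{P1}]
Let $q:=|K|$, and suppose that there are $Nq-h$ colours, where $h\in\{1,2\}$. Put $r:=\lceil\log_2(Nq)\rceil$, $w:=4r^2$ and $d:=r^5$. If $N_0$ is large, then $r$ is large and $N\geq r^9$.

Pair up all but at most $q$ colours so that partners have equal values, and take one colour from each pair. Starting with the coset $K$, pass to a proper subcoset whenever one contains more than a proportion $1-1/r$ of the current colours, and retain only those colours. This happens at most $r$ times. After normalising, we obtain a subgroup $H$ and disjoint sets $C_0,C_1$ of at least $Nq/8$ colours each. They have the same distribution $\mu$ of values on $H$, and $\mu$ gives mass at most $1-1/r$ to every coset of a proper subgroup of $H$.

\underline{Step 1}: words with a common value. Let $c_1,\ldots,c_{2r+1}$ be independent uniform colours from $C_0$, and let $P(g)$ be the probability that
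$$a_{c_1}a_{c_2}^{-1}a_{c_3}\cdots a_{c_{2r+1}}=g.$$
Let $A$ be the matrix of $\sum\mu(a)a$ in the regular representation of $H$, and let $\tau_j$ be the normalised trace of $(AA^*)^j$. Since $\sum_g\mu(g)P(g)=\tau_{r+1}$, there is $g\in H$ with $P(g)\geq\tau_{r+1}$.

If one or two of the $c_i$ are specified, then the probability of the value $g$ is the normalised trace of a product of unitary matrices and at least $2r-1$ factors $A$ or $A^*$. By H\"older's inequality for Schatten norms, and since $\|A\|\leq1$, this is at most $\tau_{r-1}$. Moreover $\tau_{r+1}\geq1/q\geq2^{-r}$, so
$$\tau_{r-1}\leq\tau_{r+1}^{(r-1)/(r+1)}\leq4\tau_{r+1}.$$
Let $\nu$ be the distribution of the word conditioned on the value $g$. We have shown that, under $\nu$, the law of any one or two letters is at most $4$ times the uniform law. Normalise so that $g=1$.

A word $P$ of value $1$ gives an alternating walk from the left copy of any $u\in K$ to its right copy. Let $P^+(u)$ and $P^-(u)$ be the multisets of its forward and backward edges. Replacing $P^-(u)$ by $P^+(u)$ adds $1$ to the load of both copies of $u$ and changes no other load.

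\underline{Step 2}: switchers. Identify the set $K$ with $\mathbb Z_q$. Let $\mathcal G$ be the multigraph with $w$ edges $\{x,x+2^i\}$ for each $x$ and each $0\leq i<r$, with loops allowed. It is $2wr$-regular. For any set $S$ of vertices,
$$\sum_i|S\mathbin{\triangle}(S+2^i)|\geq\max_y|S\mathbin{\triangle}(S+y)|\geq\min(|S|,q-|S|),$$
by binary expansion and by averaging over $y$. So at least $w\min(|S|,q-|S|)$ edges leave $S$. By (T4), for every integer function $\xi$ with sum zero and $|\xi|\leq w/2$, there is an orientation of $\mathcal G$ with in-degrees $wr+\xi$.

For each edge $\{u,v\}$ of $\mathcal G$ in turn, choose a word $P$ from $\nu$, conditioned on having distinct letters that have not appeared before. The condition fails with probability $O(r^5/N)<1/2$, so it at most doubles probabilities. Let $E_0$ be the multiset union of all the $P^-(u)$ and $P^-(v)$. Given an orientation of $\mathcal G$, replace $P^-(u)$ by $P^+(u)$ at the head $u$ of each edge. The result uses each letter of each word exactly once, and its loads exceed those of $E_0$ by the in-degrees.

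\underline{Step 3}: making $E_0$ regular. Place the colours of $C_1$ independently and uniformly, to obtain a multigraph $\Gamma$. We claim that, with positive probability, $E_0$ together with some subgraph of $\Gamma$ is $d$-regular.

We work separately in each left coset of $H$. For sets $U$ and $V$ of its left and right vertices, put
$$m_1:=\sum_a\mu(a)|Ua\setminus V|,\qquad m_2:=\sum_a\mu(a)|V\setminus Ua|.$$
Then $|U|-|V|=m_1-m_2$, and $m:=m_1+m_2$ is the weight of the cut defined by $U\cup V$ when edges of value $a$ have weight $\mu(a)$. For a non-trivial cut, the set $\{a\in H:Ua=V\}$ is empty or a coset of a proper subgroup, so $m\geq1/r$.

As $u$ runs over $K$, a letter of value $a$ in a fixed word runs over all edges of value $a$. Hence the conditional expectations of the contributions of the words to the cut have bounds with sum at most $2wr\cdot2\cdot r\cdot4m\leq dm/8$. Each contribution is at most $2r$. By (\ref{tail}), at most $dm/2$ edges of $E_0$ cross the cut, except with probability $\exp(-dm/8r)$. If $m_1\geq m/4$, then, with at most the same exceptional probability, $\Gamma$ has at least $3dm_1/2$ edges from $U$ to the complement of $V$, because the mean is at least $Nm_1/8\geq3dm_1$.

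By (T5), the probability that one of these bounds fails for some cut is at most $\sum_{j\geq1}4q(2q)^{2j+2}\exp(-r^3j/8)<1$. Suppose that none fails, and let $\phi$ be $d$ minus the load of $E_0$. It has equal sums on the two sides of each coset, and
$$\phi(U)-\phi(V)\leq d(m_1-m_2)+dm/2=d(3m_1-m_2)/2.$$
The right side is at most $3dm_1/2$, and is negative if $m_1<m/4$. So (T4) proves the claim.

\underline{Step 4}: the remaining colours. The words and the subgraph of $\Gamma$ use $(d+wr)q$ colours. By (T2), place $N-d-wr-w/4$ further perfect matchings, leaving $wq/4-h$ colours. Arrange these as a directed walk, split it into a path and cycles, and translate the pieces independently at random. Let $y(z)$ be the number of pieces containing $z\in K$. Its mean is at most $w/4$, and $q\exp(-w/12)<1$, so we may assume that $y\leq w/2$. If the path runs from $p'$ to $p$, then the pieces have left loads $y-1_p$ and right loads $y-1_{p'}$.

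Orient $\mathcal G$ using $\xi:=w/4-y$ if $h=1$, and $\xi:=w/4-y-1_x$ if $h=2$. In both cases $\xi$ has sum zero and $|\xi|\leq w/2$. Adding up the loads and undoing the normalisations completes the proof.
\end{proof}

\section{Matchings in simple groups}\label{s:simple}

We now begin the proof of Proposition \ref{P2}. It suffices to show that every sequence of triples $(T,h,C)$ with $n\to\infty$ has a subsequence along which the conclusion holds.

\begin{lemma}\label{diam}
After passing to a subsequence, there are a constant $0<\varepsilon\leq10^{-4}$ and an integer $D_0=n^{o(1)}$ with the following properties. Every subgroup of index at most $n^{3\varepsilon}$ has diameter at most $D_0$ with respect to every symmetric generating set. If $|T:K|\leq n^\varepsilon$, then $|T:K'|\leq n^{3\varepsilon}$, where $K'$ is the derived subgroup.
\end{lemma}

\begin{proof}
If $T$ is of Lie type and bounded rank, then proper subgroups have index greater than $n^{3\varepsilon}$ for a small constant $\varepsilon$. The diameter of $T$ is $n^{o(1)}$ by \cite[Corollary 1.4]{bt}.

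Otherwise, we may assume that $T$ is alternating or is classical of rank tending to infinity. Then $f(T)$ and all element orders are $n^{o(1)}$. Take $\varepsilon=10^{-4}$. The last assertion follows from $|K:K'|\leq f(K)\leq|T:K|f(T)$. Suppose that a subgroup $K$ has diameter $\gamma\geq n^c$, where $c>0$ is fixed. By Breuillard and Tointon \cite[Theorem 1.3]{bt}, the ball of radius $O_c(\gamma^{3/4})$ contains a normal subgroup $H$ of $K$ such that $K/H$ has an abelian subgroup of rank and index $O_c(1)$. Then $|K/H|\geq\gamma/2$, so $K$ has an element whose order is at least a fixed power of $n$. This is a contradiction.
\end{proof}

Call a subgroup \textit{large} if its index is at most $n^\varepsilon$. Put
$$\eta:=1/300,\quad\delta:=1/1000,\quad L:=\lceil n^{1-\eta}\rceil,\quad\kappa:=(\lambda D_0)^{-2},\quad D:=4\lambda/\kappa.$$
Note that $D=n^{o(1)}$ is an even integer.

The \textit{span} of a non-empty set of colours is the smallest coset of a subgroup that contains their values. A \textit{frame} for a coset is a set of at most $\lambda$ colours that spans it. Every non-empty set of colours contains a frame for its span. If $B$ is a frame for a subgroup $H$, then the quotients $ab^{-1}$ of its values generate $H$, as do the quotients $b^{-1}a$.

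\begin{lemma}\label{mix}
Let $B_1,\ldots,B_D$ be frames for a large subgroup $H$, and let $b_i$ be the value of an independent uniform member of $B_i$.
\begin{enumerate}
\item[(i)] Fix $x_0\in H$, signs $\epsilon_i$ and permutations $\tau_i$ of $H$, and let $x_i:=\tau_i(x_{i-1}b_i^{\epsilon_i})$. Then $\bigl|\Pr(x_D=y)-1/|H|\bigr|\leq n^{-2}$ for all $y\in H$. In particular, $b_1^{\epsilon_1}\cdots b_D^{\epsilon_D}$ takes every value in $H$.
\item[(ii)] If $U\subseteq H$ and $|U|\leq|H|/2$, then $|UB_1^{\pm1}|\geq(1+\kappa/2)|U|$ for either sign.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the standard bound on the spectral gap in terms of the diameter. Let $\phi$ be a real function on $H$ with sum zero, and let $\phi_g$ be its right translate by $g$. The mean of $\|\phi_g-\phi\|^2$ is $2\|\phi\|^2$. By Lemma \ref{diam}, any frame $B$ therefore has values $a,b$ with $\|\phi_a-\phi_b\|^2\geq2\|\phi\|^2/D_0^2$. The average $P\phi$ of the translates by the values of $B$ satisfies
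$$\|P\phi\|^2=\|\phi\|^2-\frac1{2|B|^2}\sum_{a,b}\|\phi_a-\phi_b\|^2\leq(1-\kappa)\|\phi\|^2.$$
The same holds for the inverse values. Permutations preserve norms and $(1-\kappa)^{D/2}\leq n^{-2}$, so (i) follows. For (ii), the function $P1_U$ has sum $|U|$ and squared norm at most $(1-\kappa/2)|U|$. Now apply the Cauchy--Schwarz inequality on its support.
\end{proof}

We next remove a few colours so that the rest lie in a suitable subgroup. Start with the coset $T$. Suppose that the current coset is a coset of a large subgroup, and that the remaining colours do not contain $L$ disjoint frames for it. Remove a maximal family of disjoint frames, and pass to the span of the colours that are left, which is a proper subcoset. This process stops after at most $\lambda$ steps.

Let $F$ be the set of removed colours and $C_0:=C\setminus F$, so that $|F|\leq\lambda^2n^{1-\eta}$. Normalise so that $1$ is a most frequent value in $C_0$. All the cosets that we met are now subgroups. The last, $K$, contains the values of $C_0$, and one of the following holds.
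\begin{enumerate}
\item[(A)] $K$ is not large.
\item[(B)] $K$ is large, $C_0$ contains $L$ disjoint frames for $K$, and at least $n^{1-\delta}$ colours of $C_0$ have value $1$.
\item[(C)] $K$ is large, $C_0$ contains $L$ disjoint frames for $K$, and each value occurs fewer than $n^{1-\delta}$ times in $C_0$.
\end{enumerate}

We shall modify perfect matchings $M$ in which some edges may be uncoloured. If $e\in M$ has left end $x$ and $c$ is a colour, let $\sigma_c(e)$ be the edge of $M$ with right end $xa_c$. Thus $\sigma_c$ is a permutation of $M$. An \textit{$M$-walk} is a sequence $e_0,\ldots,e_j$ with $e_i=\sigma_{c_i}(e_{i-1})$, where the $c_i$ are distinct unused colours. If the colours are fixed and $e_0$ is uniform, then every $e_i$ is uniform.

To \textit{switch} an $M$-cycle, delete its edges and, for each step, insert the edge of colour $c_i$ from the left end of $e_{i-1}$ to the right end of $e_i$. The result is again a perfect matching.

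\begin{lemma}\label{insert}
Let $H$ be a large subgroup, $M$ a perfect matching and $\Phi,Y\subseteq M$. Suppose that $\Phi$ contains every edge of $M$ with value outside $H$, and that $|Y|\geq\theta n>0$. Let $E\geq2\lambda$ and $t:=\lceil4DE/\theta\rceil$, and suppose that $30t|\Phi|\leq\theta n$. Let $\Pi$ be a set of $u\geq2t$ unused colours in $H$, in which $\lfloor u/E\rfloor$ disjoint frames for $H$ are marked.

Then some $M$-cycle with colours in $\Pi$ avoids $\Phi$, contains $p\geq1$ edges of $Y$, and leaves at least $\lfloor(u-p)/E\rfloor$ marked frames untouched.
\end{lemma}

\begin{proof}
Choose $2D$ marked frames and $t$ unmarked colours. From an edge $e$, take a random walk of $D$ steps using one colour from each of the first $D$ frames. Take another backwards from $e$, using the other $D$ frames. Call $e$ \textit{bad} if either walk meets $\Phi$ with probability at least $1/3$. By Markov's inequality, at most $6(D+1)|\Phi|$ edges are bad.

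While it avoids $\Phi$, such a walk stays in one left coset of $H$. There it agrees with a walk as in Lemma \ref{mix}(i), obtained by extending the edges of $M\setminus\Phi$ in that coset to a bijection. So from an edge that is not bad, each of the two walks can reach more than $|H|/2$ edges of the coset while avoiding $\Phi$. Consequently, any two edges in one coset that are not bad are joined by an $M$-walk of length $2D$ that avoids $\Phi$.

Now follow the $t$ unmarked colours from a uniform edge $e_0$. The probability that the walk meets $\Phi$, or that $e_0$ or $e_t$ is bad, is at most $15t|\Phi|/n\leq\theta/2$. Hence some walk with neither defect has at least $\theta t/2\geq2DE$ steps ending in $Y$. Close it using $2D$ marked colours, and split it into cycles. One of these has $p\geq1$ edges of $Y$ and at most $p/E$ marked colours.
\end{proof}

\begin{lemma}\label{useF}
Let $M$ be a perfect matching that uses no colour of $F$, and let $\Phi_0\subseteq M$ with $|\Phi_0|\leq2n^{1-\varepsilon/2}$. Suppose that the edges outside $\Phi_0$ have values in $K$. By switching cycles that avoid $\Phi_0$ and have colours in $F$, we can bring all but $n^{o(1)}$ colours of $F$ into use, deleting at most $|F|$ of the original edges.
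\end{lemma}

\begin{proof}
The set $F$ is a union of at most $\lambda$ parts, each of which is a disjoint union of frames for a large subgroup $H\geq K$. For each part, apply Lemma \ref{insert} repeatedly. Take $\Pi$ to be the unused colours of that part, $Y=M$, $\theta=1$ and $E=2\lambda$, and let $\Phi$ consist of $\Phi_0$ and the edges with colours in $F$. Each switch reduces $u$ by $p$, so enough marked frames survive to continue until $u<16\lambda D$.
\end{proof}

An \textit{$m$-absorber} is a pair $(Z,B)$, where $B\subseteq C_0$ and $Z$ is a set of $|B|+m$ vertices on each side, with the following property. For every set $J$ of $m-1$ colours in $C_0\setminus B$, there is a random matching inside $Z$ using exactly $B\cup J$, such that on each side the distribution of the uncovered vertex of $Z$ does not depend on $J$.

Suppose that $M$ is a perfect matching of the complement of $Z$ that uses no colour of $B$ and has $d$ uncoloured edges. Counting gives
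\begin{equation}\label{count}
\#\{\text{unused colours outside }B\}=d+m-h.
\end{equation}
When speaking of $M$-walks, we extend $M$ by an arbitrary perfect matching of $Z$. These extra edges are never switched.

\begin{lemma}\label{config}
There are an absorber $(Z,B)$ and a perfect matching $M$ of the complement of $Z$, with all edges coloured from $C\setminus B$, such that the number $w$ of unused colours of $F$ satisfies $(w+\lambda^2)(|Z|+|F|)=o(n)$.
\end{lemma}

This lemma is proved in the next section.

\begin{proof}[Proof of Proposition \ref{P2} assuming Lemma \ref{config}]
Let $\Phi$ consist of the edges in $Z$ and the edges with colours in $F$. As long as some $M$-cycle with colours in $F$ avoids $\Phi$, switch it. This only decreases $w$.

Now follow all $w$ unused colours of $F$ from a uniform edge $e_0$, conditioning on the event that the walk avoids $\Phi$. This event has probability $1-o(1)$. The walk contains no cycle, so $e_0,\ldots,e_w$ are distinct. Delete these edges and insert the $w$ edges given by the steps. Every colour of $F$ is now used. The right end of $e_0$ and the left end of $e_w$ are uncovered, and each is within $o(1)$ of uniform.

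Let $M_1$ be the set of remaining edges with colours in $C_0$, and delete a uniform $(h-2)$-subset $X$ of it. Since $M_1$ misses at most $|Z|+|F|+1$ vertices on each side, the $h-1$ vertices uncovered so far on either side are jointly within $o(1)$ of uniform. By (\ref{count}), exactly $m-1$ colours outside $B$ are now unused, and all lie in $C_0$. Place them using the absorber. The vertex that it leaves uncovered on either side is independent of all earlier choices.
\end{proof}

\section{Construction of the absorbers}\label{s:abs}

We prove Lemma \ref{config} in the three cases in turn.

\begin{proof}[Proof of Lemma \ref{config} in case {\rm(A)}]
Let $N:=\lceil n^{-\varepsilon/2}|T:K|\rceil\geq n^{\varepsilon/2}$, and let $Z$ consist of both copies of $N$ left cosets of $K$. Put $m:=N|K|$, so that $n^{1-\varepsilon/2}\leq m\leq2n^{1-\varepsilon/2}$. By Proposition \ref{P1} and (T3), any $m-1$ colours in $K$ can be placed as $N$ matchings in $K$. Assign these to the $N$ cosets by a random bijection, and translate each into its coset at random. On each side the uncovered vertex is uniform, so $(Z,\emptyset)$ is an $m$-absorber.

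Fill the other cosets one at a time with colours from $C_0$. This is possible by (T2), since at least $m+|K|-h-|F|\geq2|K|$ colours are available each time. Finally, apply Lemma \ref{useF}.
\end{proof}

In cases (B) and (C), let $m$ be a multiple of $|K:K'|$ between $n^{1/50}$ and $2n^{1/50}$, and let $R:=\lceil\lambda\sqrt n\rceil$. In a coset of $K'$, a random $R$-subset misses a given $R$-subset with probability at most $\exp(-\lambda^2)$. The group $K'$ is generated by at most $\lambda$ commutators. By Lemma \ref{diam}, there is therefore a list of at most $2\lambda D_0$ commutators of elements of $K$ such that every element of $K'$ is the product of a sublist. Frames will be drawn, without repetition, from the $L$ given ones.

\begin{proof}[Proof of Lemma \ref{config} in case {\rm(B)}]
For each commutator $[x,y]=(yx)^{-1}xy$ in the list, use Lemma \ref{mix}(i) and $3D$ frames to find words $w_1,w_2,w_3$, without inverses, whose values are $(yx)^{-1},x,y$. Then $w_1w_2w_3=[x,y]$ and $w_1w_3w_2=1$. Together these words form a set of $n^{o(1)}$ colours that can be ordered to have any prescribed product in $K'$. Take $2(m-1)$ disjoint sets $W_1,\ldots,W_{2m-2}$ of this kind.

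Choose $R$-subsets $U,V\subseteq K'$ with $U^{-1}V=K'$, and a transversal $O$ for $K'$ in $K$. For all $i<m$, $o\in O$, $u\in U$ and $v\in V$, fix a directed walk from $o$ to $uo$ using exactly $W_{2i-1}$, and one from $vo$ to $o$ using exactly $W_{2i}$. Let $S\subseteq T$ be the set of all elements on these walks. Put $\ell:=m+\sum|W_i|$, and let $Q\subseteq T$ be any set of size $\ell^2$ containing $1$. Let $Z$ consist of both copies of $QS$, so that
$$|Z|\leq m^3n^{1/2+3\varepsilon+o(1)}\leq n^{0.6}.$$
Let $B$ consist of the $W_i$ together with $|QS|-\ell$ colours of value $1$ from outside the $L$ frames. Then $|QS|=|B|+m$.

To see that $(Z,B)$ is an absorber, let the colours of $J$ have values $f_1,\ldots,f_{m-1}$. Choose $o_0\in O$ uniformly, and let $o_i\in O$ represent $o_{i-1}f_iK'$. For each $i$ there are $u\in U$ and $v\in V$ with $uo_{i-1}f_i=vo_i$. We thus obtain a directed walk of length $\ell-1$ in $S$, from $o_0$ to $o_{m-1}$, that uses exactly $J$ and the $W_i$.

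Split this walk into a path and cycles. Translate the cycles in turn by elements of $Q$ so that all the pieces are disjoint; fewer than $\ell^2$ translations are forbidden each time. Put a colour of value $1$ on $(x,x)$ for each remaining $x\in QS$. Only the right vertex $o_0$ and the left vertex $o_{m-1}$ are uncovered, and each is uniform on $O$.

It remains to construct $M$. Start with the uncoloured edges $(x,x)$. Set aside a set $B_0$ of $\lfloor n^{1-\delta}/2\rfloor$ colours of value $1$ in $C_0$, outside $B$ and the frames. Let $Y$ always denote the set of uncoloured edges outside $Z$. By (\ref{count}), while $B_0$ is unused we have $|Y|\geq\theta n$, where $\theta:=n^{-\delta}/3$.

We apply Lemma \ref{insert} with $H=K$, and with $\Phi$ consisting of the edges in $Z$ and those with colours in $F$. After each switch, the colours of the deleted edges are returned to $\Pi$. Thus $|\Pi|$ falls by $p$, and the lemma can be applied repeatedly until $|\Pi|<2t$. There are three stages.

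First, withhold $\lfloor L/3\rfloor$ frames, and let $\Pi$ consist of all other colours of $C_0\setminus(B\cup B_0)$. Use $E=4n^\eta$. Then $t=n^{\eta+\delta+o(1)}$ and $|\Phi|\leq n^{0.6}$, so the hypotheses hold.

Second, apply Lemma \ref{useF}.

Third, let $\Pi$ consist of all unused colours of $C_0\setminus(B\cup B_0)$. It has size at most $2\lambda^2L$ and contains the withheld frames, so we may use $E=7\lambda^2$. Now $t=n^{\delta+o(1)}$ and $|\Phi|\leq n^{1-\eta+o(1)}$, so the hypotheses hold because $\eta>2\delta$.

At the end, only $n^{\delta+o(1)}<m-h$ colours outside $B\cup B_0$ are unused. By (\ref{count}), at most $|B_0|$ edges outside $Z$ are uncoloured. They all have value $1$, so we colour them from $B_0$. Since $w=n^{o(1)}$, the proof is complete.
\end{proof}

From now on we assume (C). Let $\mu$ be the distribution of the value of a uniform colour in $C_0$, so that $\mu(a)\leq2n^{-\delta}$ for all $a$. For $X\subseteq T$, let $\|X\|$ be the maximum of $\mu(xXy)$ and $\mu(xX^{-1}y)$ over $x,y\in T$. We apply this notation to sets of vertices by forgetting their sides. Put $\beta:=n^{-\delta/2}$.

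\begin{lemma}\label{lightabs}
There is an $m$-absorber $(Z,B)$ such that $Z$ lies in the two copies of $K$, $|Z|\leq n^{0.6}$ and $\|Z\|\leq\beta$.
\end{lemma}

\begin{proof}
We shall use the following observation.
\begin{enumerate}
\item[$(*)$] Let $X_i$ be at most $n^{0.6}$ fixed sets of size $n^{o(1)}$. Let $g_i$ be random elements whose point probabilities, given the earlier ones, are at most $n^{-0.9}$. Then $\|\bigcup g_iX_i\|\leq\beta/4$ with high probability.
\end{enumerate}
Indeed, each term $\mu(x(g_iX_i)^{\pm1}y)$ is at most $n^{-\delta+o(1)}$ and has conditional mean at most $n^{-0.9+o(1)}$. So $(*)$ follows from (\ref{tail}) and a union bound over $x,y$.

Let $A:=K/K'\times\mathbb Z_{m/|K:K'|}$. For each $\alpha\in A$ and each side, choose a sequence of $R$ \textit{terminals} in the coset of $K'$ given by $\alpha$. Choose them at random without repetition on each side, and independently for the two sides. Call consecutive terminals of a sequence a \textit{link}. There are $n^{0.52+o(1)}$ links, and we reserve $n^{o(1)}$ frames for each. With high probability the following holds: for all $\alpha\in A$ and $f\in K$, an edge of value $f$ joins a left terminal for $\alpha$ to a right terminal for $\alpha+(fK',0)$.

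We first join the two terminals $u,v$ of each link by an alternating walk. We describe this for left terminals; for right terminals, reverse all signs. A \textit{candidate} is formed by choosing $c,c'\in C_0$ and $z\in K$ uniformly and independently. Its first half goes from $u$ to $ua_c$, and then to the right vertex $z$. For the second part it uses an alternating word in $D$ reserved frames that depends only on $(ua_c)^{-1}z$, as provided by Lemma \ref{mix}(i). Its second half joins $v$ to $z$ in the same way, using $c'$ and $D$ other frames. Take $3/\delta$ independent candidates for each link.

The first halves are translates, by the terminals, of shapes that are independent of all the terminals. The same is true of the second halves. Applying $(*)$ twice, we see that with high probability the union of all candidates has norm at most $\beta/2$.

Say that a candidate \textit{fails} if one of its interior vertices is a terminal or lies on a candidate for another link. It also fails if $c=c'$, or if either colour lies in a reserved frame or occurs in a candidate for another link. Condition on the terminals and on the candidates for the other links, and suppose that together they have norm at most $\beta/2$. Each interior vertex of a first half has the form $ua_cg$ with $g$ independent of $c$, and similarly for second halves. So each candidate fails with probability at most $(2D+2)\beta+n^{-0.4}\leq n^{-\delta/3}$, and all candidates for the link fail with probability at most $1/n$. We may therefore fix an outcome with the above properties in which every link has a candidate that does not fail. Select one for each link.

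The selected walk from $u$ to $v$ spells an alternating word $P$ with value $u^{-1}v\in K'$. Form also a closed alternating walk in $K$ that spells $P^{-1}$ followed by a product of commutators with value $u^{-1}v$. Here the two entries of each commutator are alternating words of length $D$ in further reserved frames. In the two walks together, every colour that occurs does so once forwards and once backwards.

Split the two walks into a path from $u$ to $v$ and cycles, allowing cycles of length two. Having done this for every link, translate the cycles in turn by random elements of $K$, subject to avoiding all the paths and the earlier cycles. Fewer than $|K|/2$ translations are forbidden each time. Let $Z$ and $B$ be the sets of vertices and colours of all these paths and cycles. By $(*)$, we may assume that $\|Z\|\leq\beta$.

For each link, the forward edges and the backward edges form two matchings with the same colours. One covers all the vertices belonging to the link except $u$, and the other covers all except $v$. Consequently, for any choice of one terminal from each of the $2m$ sequences, the rest of $Z$ has a perfect matching using exactly $B$.

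Let the colours of $J$ have values $f_1,\ldots,f_{m-1}$. By (T1), there are distinct $\alpha_i\in A$ for which the elements $\alpha_i+(f_iK',0)$ are distinct. Add a common uniform element of $A$ to all the $\alpha_i$, and place each colour between terminals of the corresponding two sequences. On each side one sequence is left over, and it is uniformly distributed. Leave its first terminal uncovered, and cover the rest of $Z$ using $B$.
\end{proof}

Fix this absorber. We must now colour a perfect matching of its complement with only about $m$ colours to spare. We shall keep a small stock of unused colours with which to close $M$-walks, and replenish the stock from the deleted edges.

Put $N:=|T:K|$, $s:=\lceil\lambda^2n^\eta\rceil$ and $\Delta:=\lceil n^{2\varepsilon}\rceil$. A \textit{cell} consists of the vertices outside $Z$ in the two copies of a left coset of $K$. Each cell has sides of equal size. A sequence of $s$ colours in $C_0$ is \textit{rich} if it contains a frame for $K$, and each set $xZ^{\pm1}y$ contains the values of at most $2\beta s$ of its terms.

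A sequence of $s$ independent uniform colours is rich with probability at least $1-1/n$. Indeed, each of the $L$ frames has a value outside any given proper subcoset of $K$. So until the span is $K$, each new term enlarges it with probability at least $n^{-\eta}$, and at most $\lambda$ enlargements are needed. Both requirements now follow from Chernoff bounds, since $\beta s\geq n^{\eta-\delta/2}$.

\begin{lemma}\label{close}
Let $M$ be a perfect matching of the complement of $Z$ in which at most $|F|$ edges join different cells. Let $S_1,\ldots,S_\Delta$ be disjoint rich sequences of unused colours, and let $e\in M$. Then there is a union $X$ of cells that contains $e$ and that no edge of $M$ leaves, with the following property. Every edge of $M$ in $X$ is reached from $e$ by an $M$-walk of positive length that avoids $Z$ and has all its colours in the $S_i$, at most one from each.
\end{lemma}

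\begin{proof}
Let $S$ be rich, and let $U$ be a set of left vertices in a cell with sides of size $q$. Let $\Gamma(U)$ be the set of right vertices outside $Z$ that are joined to $U$ by values of $S$. We claim that
\begin{equation}\label{expand}
|\Gamma(U)|\geq|U|+\tfrac\kappa8\min(|U|,q-|U|).
\end{equation}

Suppose first that $|U|\leq q/2$. We show that $|\Gamma(U)|\geq(1+\kappa/4)|U|$, and may assume that $|\Gamma(U)|\leq2|U|$. For a value $b$ of a frame in $S$, let $U_b:=\{x\in U:xb\in Z\}$. There are at least $(1-2\beta)s|U_b|$ pairs consisting of $x\in U_b$ and a term $c$ of $S$ with $xa_c\notin Z$. Each $y\in\Gamma(U)$ equals $xa_c$ for at most $2\beta s$ such pairs, since then $a_c\in bZ^{-1}y$. Hence $|U_b|\leq5\beta|U|$. By Lemma \ref{mix}(ii),
$$|\Gamma(U)|\geq(1+\kappa/2-5\beta\lambda)|U|\geq(1+\kappa/4)|U|.$$
The same holds with the sides exchanged.

If $|U|>q/2$, let $V$ be the set of right vertices of the cell outside $\Gamma(U)$. It has at most $q-|U|<q/2$ neighbours. Applying the previous bound to subsets of $V$ gives first $|V|\leq q/2$, and then $(1+\kappa/4)|V|\leq q-|U|$. This proves (\ref{expand}).

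Let $U_i$ be the set of left ends of the edges reached from $e$, avoiding $Z$, in exactly $i$ steps using $S_1,\ldots,S_i$ in order. Call a set of left vertices \textit{full} if it is the left side of a union of cells. Only one coset meets $Z$, so the sizes of the full sets form a set $\mathcal S$ of at most $2N$ integers. By (\ref{expand}),
$$|U_{i+1}|\geq|U_i|+\tfrac\kappa8\,\mathrm{dist}(|U_i|,\mathcal S),$$
and $|U_{i+1}|>|U_i|$ unless $U_i$ is full. Until two consecutive sets $U_i$ are full, their size therefore passes from one member of $\mathcal S$ to the next in $O(\lambda/\kappa)$ steps. Since $N\lambda/\kappa=o(\Delta)$, there is $0<i<\Delta$ such that $U_i$ and $U_{i+1}$ are both full.

Let $X$ be the union of cells with left side $U_i$. Then $U_{i+1}$ is the set matched by $M$ to the right side of $X$. Every cell contains an edge of $M$, because $|F|+|Z|<|K|$. Hence $U_{i+1}=U_i$, and no edge of $M$ leaves $X$. Every vertex outside $Z$ has a neighbour in its own cell along each rich sequence. So $U_j\subseteq X$ for all $j\leq i$, by downward induction, and in particular $X$ contains $e$.
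\end{proof}

\begin{proof}[Proof of Lemma \ref{config} in case {\rm(C)}]
Call a sequence of $i\leq s$ colours in $C_0$ \textit{promising} if its completion to length $s$ by independent uniform colours fails to be rich with probability at most $(i+1)/(s+2)$. The empty sequence is promising, and a promising sequence of length $s$ is rich. A colour is \textit{useful} for a shorter promising sequence if appending it gives a promising sequence. By Markov's inequality, at least $|C_0|/(s+1)$ colours are useful.

Put
$$t:=9s^2\Delta,\qquad\rho:=1/(16\lambda^4),\qquad V:=2st,\qquad I:=3\Delta V/\rho.$$
Then $Is=n^{4\eta+4\varepsilon+o(1)}=o(m)$, $\rho|F|/n\leq1/(8s)$ and $Nt|Z|/n=o(1/s)$.

A \textit{state} consists of two things. The first is a perfect matching $M$ of the complement of $Z$ that uses no colour of $B$, and whose uncoloured edges lie within cells. The second is a family of $I$ disjoint promising sequences of distinct unused colours from $C_0\setminus B$, called \textit{bins}. A bin is \textit{complete} if it has length $s$. Let $v$ be $Is$ minus the total length of the bins, let $w$ be the number of unused colours of $F$, and put
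$$\Psi:=v+\rho w.$$
There is a state with $\Psi<V$: start with uncoloured edges within cells, apply Lemma \ref{useF}, and fill the bins with useful colours.

If $\Psi\leq2V$, then at least $\Delta$ bins are complete, and Lemma \ref{close} applies to them. Whenever a switch uses a colour from a bin, we empty that bin. Such a step may also delete an edge with colour in $F$. In total it adds at most $s+\rho\leq2s$ to $\Psi$.

We first record a way to use the colours of $F$.
\begin{enumerate}
\item[$(**)$] Suppose that $\Delta$ bins are complete, $1\leq t'\leq t$ and $w\geq Nt'$. Then there is a closed $M$-walk avoiding $Z$ of the following form. It has at least $t'$ steps with colours in $F$, at most $t'/2$ of which end at edges with colours in $F$, followed by at most $\Delta$ steps with colours from bins.
\end{enumerate}
To see this, follow $Nt'$ unused colours of $F$ from a uniform edge. With high probability the walk avoids $Z$. The expected number of steps ending at edges with colours in $F$ is at most $Nt'|F|/n=o(t')$, so with high probability there are at most $t'/2$. Two of the edges $e_0,e_{t'},\ldots,e_{Nt'}$ have their left ends in the same cell. Close the section between them using Lemma \ref{close}.

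We claim that if $V\leq\Psi\leq2V$, then $\Psi$ can be decreased without creating uncoloured edges. Suppose first that $w\geq Nt$. The steps of the walk in $(**)$, with $t'=t$, contribute a total of at most $-\rho t/2+2s\Delta<0$ to $\Psi$. So one of the cycles into which it splits has negative total, and we switch that cycle.

Now suppose that $w<Nt$. Then $v\geq st$, so we can choose $t$ incomplete bins. Call a colour of $C_0\setminus B$ \textit{loose} if it is unused and lies in no bin. By (\ref{count}), there are at least $m-h-w-Is\geq t$ loose colours. If a loose colour is useful for an incomplete bin, append it to that bin. Otherwise, for each incomplete bin, the number of edges of $M$ with useful colours is at least
$$|C_0|/(s+1)-|B|-Is\geq n/(2s).$$

Follow $t$ loose colours from a uniform edge. Give step $i$ a gain of $1$ if the colour of $e_i$ is useful for the $i$-th chosen bin, a gain of $-\rho$ if that colour lies in $F$, and a gain of $0$ otherwise. Counting walks that meet $Z$ as having gain zero, the expected total gain is at least
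$$t\Bigl(\frac1{2s}-\frac1{8s}-o\Bigl(\frac1s\Bigr)\Bigr)\geq\frac t{4s}>2s\Delta.$$
Choose a walk that avoids $Z$ and has gain greater than $2s\Delta$. Its colours have values in $K$, so it lies in the set $X$ that Lemma \ref{close} associates with its last edge. Close it using that lemma, giving each new step a gain of $-2s$. One of the resulting cycles has positive gain. Switch it, and append the useful colours that it releases to their respective bins. This decreases $\Psi$, and the claim is proved.

Suppose now that $\Psi<V$ and that $e$ is an uncoloured edge. By Lemma \ref{close}, some $M$-cycle through $e$ avoids $Z$ and uses at most $\Delta$ colours, all from bins. Switching it removes $e$ and leaves $\Psi<V+2s\Delta\leq2V$. By the claim, we can then restore $\Psi<V$. Repeating this, we reach a state with $\Psi<V$ in which every edge is coloured.

In this state $w<V/\rho$, and at least $I-V\geq2\Delta V/\rho$ bins are complete. While $w\geq3N\Delta$, apply $(**)$ with $t'=3\Delta$. The steps of this closed walk contribute a total of at most $-3\Delta/2+\Delta<0$ to $w$, so switching one of its cycles decreases $w$. There are fewer than $V/\rho$ such rounds, and each empties at most $\Delta$ bins, so enough complete bins remain throughout.

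We end with $w<3N\Delta\leq n^{4\varepsilon}$. Since $|Z|+|F|\leq n^{1-\eta+o(1)}$ and $4\varepsilon<\eta$, the lemma follows.
\end{proof}

This completes the proof of Proposition \ref{P2}, and hence of Theorems \ref{main} and \ref{hall}.

\begin{thebibliography}{99}
\bibitem{ab} R. Aharoni and E. Berger, Rainbow matchings in $r$-partite $r$-graphs, \textit{Electron. J. Combin.} 16 (2009), R119.
\bibitem{ali} M. Aliabadi, A nonabelian twist on differences of bijections, arXiv:2605.16478.
\bibitem{bbkmm} B. Bedert, M. Buci\'c, N. Kravitz, R. Montgomery and A. M\"uyesser, On Graham's rearrangement conjecture over $\mathbb F_2^n$, preprint, 2025.
\bibitem{bors} A. Bors, Finite groups with a large automorphism orbit, \textit{J. Algebra} 521 (2019), 331--364.
\bibitem{bt} E. Breuillard and M. C. H. Tointon, Nilprogressions and groups with moderate growth, \textit{Adv. Math.} 289 (2016), 1008--1055.
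\bibitem{bg} T. C. Burness and M. Giudici, On the Saxl graph of a permutation group, \textit{Math. Proc. Cambridge Philos. Soc.} 168 (2020), 219--248.
\bibitem{dri} A. A. Drisko, Transversals in row-Latin rectangles, \textit{J. Combin. Theory Ser. A} 84 (1998), 181--195.
\bibitem{faw} J. B. Fawcett, The base size of a primitive diagonal group, \textit{J. Algebra} 375 (2013), 302--321.
\bibitem{fhlr} S. D. Freedman, H. Y. Huang, M. Lee and K. Rekv\'enyi, On the generalised Saxl graphs of permutation groups, \textit{Algebr. Comb.} 9 (2026), 611--648.
\bibitem{gal} P. X. Gallagher, The number of conjugacy classes in a finite group, \textit{Math. Z.} 118 (1970), 175--179.
\bibitem{gk} R. M. Guralnick and W. M. Kantor, Probabilistic generation of finite simple groups, \textit{J. Algebra} 234 (2000), 743--792.
\bibitem{hall} M. Hall, A combinatorial problem on abelian groups, \textit{Proc. Amer. Math. Soc.} 3 (1952), 584--587.
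\bibitem{hu} H. Y. Huang, Base sizes of primitive groups of diagonal type, \textit{Forum Math. Sigma} 12 (2024), e2.
\bibitem{hut} H. Y. Huang, \textit{Bases for permutation groups and related problems}, PhD thesis, University of Bristol.
\bibitem{jan} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \textit{Israel J. Math.} 253 (2023), 813--840.
\bibitem{ks} D. R. Karger and C. Stein, A new approach to the minimum cut problem, \textit{J. ACM} 43 (1996), 601--640.
\bibitem{lp} M. W. Liebeck and L. Pyber, Upper bounds for the number of conjugacy classes of a finite group, \textit{J. Algebra} 198 (1997), 538--562.
\bibitem{ls} M. W. Liebeck and A. Shalev, The probability of generating a finite simple group, \textit{Geom. Dedicata} 56 (1995), 103--113.
\bibitem{mac} A. M. Macbeath, Generators of the linear fractional groups, \textit{Proc. Sympos. Pure Math.} 12 (1969), 14--32.
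\bibitem{mon} R. Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, arXiv:2310.19779.
\bibitem{mps} D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Short proofs of rainbow matchings results, \textit{Int. Math. Res. Not.} (2023).
\bibitem{mp} A. M\"uyesser and A. Pokrovskiy, A random Hall--Paige conjecture, \textit{Invent. Math.} 240 (2025).
\bibitem{rt} A. Rizzoli and A. R. Thomas, Common neighbour conjectures for Saxl graphs fail at every base size, arXiv:2609.01367.
\bibitem{sch} A. Schrijver, \textit{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\end{thebibliography}

\end{document}
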